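\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cexp}{\mathcal{C}^{\exp}}
\newcommand{\CF}{\mathcal{C}^{\mathbb{C},\mathcal{F}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Holonomic functions as oscillatory integrals of power-constructible functions}
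\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of a linear Pfaffian system with subanalytic coefficients is a parametric Fourier integral of a power-constructible function if and only if it is bounded by a subanalytic function. The number of variables and the irregular singularities are arbitrary. We deduce that the distributions of $\Cexp$-class, enriched with complex powers, are exactly the push-forwards of compactly supported holonomic distributions. In particular, they include every tempered distribution which is holonomic over the Weyl algebra. We also prove that all $\Cexp$-class distributions are tempered, answering a question by Aizenbud, Cluckers, Raibaut and Servi, and we show by example that they need not be holonomic themselves.
\end{abstract}

\section{Introduction}

There are two well-established ways to single out functions of finite complexity in real analysis. One can ask that a function satisfy many linear differential equations, which leads to \emph{holonomic} functions and distributions \cite{Ber,Kas78}. Or one can ask that it be obtained from a tame geometry by a few operations. Parametric integration of globally subanalytic functions leads to the \emph{constructible} functions \cite{CM}, and parametric Fourier transforms lead to the class $\Cexp$ of \cite{CCMRS}. Adding complex powers gives the \emph{power-constructible} functions \cite{CCRS} and their oscillatory counterpart $\CF$ \cite{CCS}. The latter consists of the functions
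\begin{equation}\label{eq:class}
x\longmapsto\int_\R H(x,t)e^{\ii t}\,dt,
\end{equation}
with $H$ power-constructible and integrable in $t$.

In this paper we determine how the two notions are related. Special functions such as those of Airy and Bessel lie in $\CF$ on suitable domains because they have integral representations. A general system with irregular singularities comes with no such representation. We show that one always exists.

\begin{maintheorem}\label{th:functions}
Let $X\subset\R^n$ be open and subanalytic, and let $F\colon X\to\C^r$ be a $C^1$ map such that
\[\partial_iF=A_iF\qquad(i=1,\dots,n)\]
for subanalytic maps $A_i\colon X\to\C^{r\times r}$. Then $F=\sum_je^{\phi_j}F_j$ for finitely many subanalytic $\phi_j\colon X\to\R$ and $F_j\in\CF(X)^r$.

Moreover, $F\in\CF(X)^r$ if and only if $|F|$ is bounded above by a subanalytic function.
\end{maintheorem}

Our main motivation comes from the theory of distributions. Let $\cG$ be $\Cexp$ or $\CF$. Following Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS}, a distribution $u$ on $\R^n$ is of \emph{$\cG$-class} if its wavelet transform
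\[(x,\lambda)\longmapsto u\bigl(\Psi(\lambda(x-\cdot))\bigr)\]
lies in $\cG(\R^n\times\R_{>0})$, for some $\Psi\in C_c^\infty(\R^n)\cap\cG(\R^n)$ with non-zero integral. Write $\T=\R\cup\{\infty\}$ for the real projective line, so that $\T^n$ is a compactification of $\R^n$. The next theorem says that $\CF$-class distributions are to holonomic distributions what subanalytic sets are to semianalytic sets.

\begin{maintheorem}\label{th:distributions}
For a distribution $u$ on $\R^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is of $\CF$-class.
\item[(ii)] $u=\partial^\beta f$ for some $\beta\in\N^n$ and some continuous $f\in\CF(\R^n)$ of polynomial growth.
\item[(iii)] $u=(\pi_*v)|_{\R^n}$ for a real analytic manifold $M$, an analytic map $\pi\colon M\to\T^n$ and a compactly supported holonomic distribution $v$ on $M$.
\end{enumerate}
The equivalence of (i) and (ii) also holds with $\Cexp$ in place of $\CF$.
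\end{maintheorem}

\begin{corollary}\label{cor:bernstein}
Every tempered distribution on $\R^n$ which generates a holonomic module over the Weyl algebra is a derivative of a continuous function of the form \eqref{eq:class}.
\end{corollary}

\begin{corollary}\label{cor:tempered}
Every $\Cexp$-class distribution on $\R^n$ is tempered.
\end{corollary}

Corollary \ref{cor:tempered} answers a question from \cite[Sec.\,8.2]{ACRS}. In \cite{ACRS}, compactly supported $\Cexp$-class distributions are shown to be derivatives of continuous $\Cexp$-functions. Buggenhout, Stout and Vandebrouck \cite{BSV} deduced from their theorem on parametric suprema that derivatives of continuous constructible functions are tempered. They left open whether every $\Cexp$-class distribution is a derivative of a continuous $\Cexp$-function, and Theorem \ref{th:distributions} shows that it is. They also asked whether every continuous $\Cexp$-function has polynomial growth. Our proof avoids this last question and does not settle it.

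The push-forward in (iii) cannot be omitted. In Section \ref{sec:counter} we give $\Cexp$-class distributions which are not holonomic, one of them on the real line. These examples contradict \cite[Thm.\,A]{ACRS} as it is stated. We do not use that theorem, and the implication from (i) to (iii) can serve as a replacement for it.

We briefly recall earlier work around Theorem \ref{th:functions}. Flat sections of an algebraic connection are definable in $\R_{\mathrm{an},\exp}$ only if its singularities are regular \cite{EK}, so oscillating classes are needed here. In one variable, the Laplace transform reduces an irregular singularity of level one to regular ones \cite{BJL}, and Ramis's factorization theorem separates the levels \cite{MR}. We use both ideas. In several variables, we rely on the resolution of turning points by Kedlaya and Mochizuki and on the Riemann--Hilbert correspondence of Mochizuki and Sabbah \cite{Ked,Moc,Sab}. Summability with respect to a monomial has been developed in \cite{CMS} and applied to Pfaffian systems in \cite{CaM}.

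These tools do not give Theorem \ref{th:functions} directly, for two reasons. First, summability only says that a Borel transform is analytic along a ray and has at most exponential growth. We need it to be power-constructible up to and including the point at infinity. At a smooth point of the polar divisor we achieve this by a Birkhoff factorization with parameters.

Second, that factorization requires extending the system in one variable to a whole projective line. At a corner of the divisor there is no evident way to do so, because the different levels exchange their order along the way. We avoid corners altogether. The factor belonging to the top level $x^{-m}$ is single-valued on each hypersurface $x^m=\tau$. An integral formula on that hypersurface recovers it from its values near smooth points of the divisor, and $\CF$ is stable under integration.

\medskip\noindent
\textbf{Structure of the paper.} Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:prep} contains three preparatory lemmas. Smooth points are treated in Section \ref{sec:smooth} and corners in Section \ref{sec:corners}. We prove Theorem \ref{th:functions} in Section \ref{sec:proof} and apply it to distributions in Section \ref{sec:applications}. Section \ref{sec:counter} contains the counterexamples.

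\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}

Subanalytic means definable in $\R_{\mathrm{an}}$, and we identify $\C$ with $\R^2$. A vector or matrix belongs to a class of functions if its entries do. We write $\Delta_\varepsilon=\{x\in\C^n\mid |x_i|<\varepsilon\text{ for all }i\}$. The constants $C$ and $N$ may change from line to line.

A distribution on a manifold $M$ is a continuous functional on $C_c^\infty(M)$. In a chart we identify functions with distributions by means of the Lebesgue measure.

\subsection{Power-constructible functions and their Fourier transforms}

For a subanalytic set $X$, let $\cC(X)$ be the $\C$-algebra generated by the subanalytic functions and by $\log g$ for subanalytic $g>0$. Adjoining the powers $g^\alpha$ with $\alpha\in\C$ gives the algebra $\cC^\C(X)$ of power-constructible functions. The sets $\Cexp(X)$ and $\CF(X)$ consist of the functions \eqref{eq:class} with $H$ in $\cC(X\times\R)$, respectively $\cC^\C(X\times\R)$, and $H(x,\cdot)$ integrable for every $x$.

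\begin{theorem}[\cite{CCMRS,CCS}]\label{th:stability}
The sets $\Cexp(X)$ and $\CF(X)$ are $\C$-algebras. They contain $\cC(X)$, respectively $\cC^\C(X)$, as well as $e^{\ii\phi}$ for every real subanalytic $\phi$. Both classes are stable under precomposition with subanalytic maps. If $f(x,y)$ lies in one of them and is integrable in $y\in\R^k$ for every $x$, then $\int f(x,y)\,dy$ lies in the same class.
\end{theorem}

Both classes are also stable under complex conjugation and extension by zero. So membership can be checked on the pieces of a finite subanalytic cover. By definable choice, it can also be checked after pulling back along a subanalytic surjection.

\subsection{Irregular systems}

Let $D=\{x_1\cdots x_l=0\}\subset\C^n$. A \emph{direction} is a point $\theta\in(\R/2\pi\Z)^l$, and a \emph{sector} around $\theta$ is a set
\[\{x\in\Delta_\varepsilon\setminus D\mid |\arg x_i-\theta_i|<\varepsilon'\text{ for }i\le l\}\]
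with $\varepsilon,\varepsilon'$ small. A function on a subset of $\Delta_\varepsilon\setminus D$ is \emph{moderate} if it is $O(|x_1\cdots x_l|^{-N})$ for some $N$. A \emph{system} is an equation $dY=\Omega Y$, where $\Omega$ is a germ at $0$ of an $r\times r$ matrix of meromorphic $1$-forms with poles in $D$, and $d\Omega=\Omega\wedge\Omega$.

\begin{definition}
Let $q=(q_1,\dots,q_r)$ be germs of meromorphic functions with poles in $D$, and put $Q=\operatorname{diag}(q_1,\dots,q_r)$. Call $q$ \emph{good} if each non-zero difference $q_i-q_j$ is a unit times $x^{-m_{ij}}$, where the $m_{ij}\in\N^l\setminus\{0\}$ are totally ordered by the componentwise order.

A fundamental matrix $Y$ on a sector is \emph{adapted} if $Ye^{-Q}$ and its inverse are moderate. A system has \emph{type} $q$ if there is an adapted fundamental matrix on some sector around every direction.
\end{definition}

\begin{theorem}[Kedlaya, Mochizuki, Sabbah]\label{th:KM}\leavevmode
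\begin{enumerate}
\item Let $\Omega$ be a germ at $0\in\C^n$ of an integrable matrix of meromorphic $1$-forms. There are a neighbourhood $O$ of $0$, a hypersurface $Z\subset O$ containing $0$ and the poles of $\Omega$, and a proper holomorphic map $\rho\colon O'\to O$ from a manifold, with the following properties. The map $\rho$ is an isomorphism over $O\setminus Z$, the divisor $\rho^{-1}(Z)$ has normal crossings, and at each of its points $\rho^*\Omega$ has a good type after a substitution $x_i\mapsto x_i^p$ $(i\le l)$.
\item Let $q$ be good, and let $(S_a)$ be finitely many sectors covering all directions. Let $g_{ab}\in\GL_r(\C)$ be a cocycle such that $e^Qg_{ab}e^{-Q}$ is moderate on $S_a\cap S_b$. After shrinking the sectors slightly, there is a system of type $q$ with adapted fundamental matrices $Y_a$ on $S_a$ such that $Y_b=Y_ag_{ab}$.
\end{enumerate}
\end{theorem}

Part (1) combines the resolution of turning points \cite{Ked} with the sectorial decomposition of good meromorphic flat bundles, see \cite[Ch.\,3]{Moc} and \cite[Ch.\,12]{Sab}. Part (2) is the essential surjectivity in the Riemann--Hilbert correspondence for such bundles, written in terms of local splittings of the Stokes filtration; see \cite[Sec.\,4.3]{Moc} and \cite[Sec.\,12.e]{Sab}.

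\subsection{Holonomic modules}

Let $\cD$ be the ring of germs at $0$ of differential operators with analytic coefficients, and let $K$ be the field of meromorphic germs. A germ $u$ of a distribution is \emph{holonomic} if $\cD u$ is a holonomic $\cD$-module. A distribution on an analytic manifold is holonomic if all its germs are. We use the following standard facts \cite{Kas78,Kas03}, in which $\cM$ is holonomic and $g$ is a non-zero analytic germ.
\begin{enumerate}
\item[(H1)] Subquotients and extensions of holonomic modules are holonomic, and $K\otimes\cM$ has finite dimension over $K$.
\item[(H2)] Meromorphic integrable connections are holonomic. So is $\cM[1/g]g^{s_0}$ for every $s_0\in\C$.
\item[(H3)] For $w\in\cM[1/g]$ there are $b\in\C[s]\setminus\{0\}$ and $P\in\cD[s]$ such that $b(s)g^sw=P(s)g^{s+1}w$.
\item[(H4)] Direct images under closed embeddings preserve holonomicity. If $x=(y,v)$ and the support of $\cM$ meets $\{y=0\}$ only at the origin, then $\cM/\sum_i\partial_{v_i}\cM$ is holonomic in the variables $y$.
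\end{enumerate}

\section{Preparation results}\label{sec:prep}

\begin{lemma}\label{le:bound}
Let $H\in\cC^\C(X\times\R)$ be integrable in the last variable for every $x\in X$. Then $\int|H(x,t)|\,dt$ is bounded by a subanalytic function of $x$. In particular, so is every function in $\CF(X)$.
\end{lemma}

\begin{proof}
Any power-constructible function is bounded by a subanalytic one, because $|\log g|\le g+g^{-1}$ and $|g^\alpha|\le g^N+g^{-N}$. Apply the subanalytic preparation theorem \cite{LR,Mil} in the variable $t$ to the functions from which $H$ is built. Split the cells, substitute $t=\theta(x)\pm y^{\pm p}$, and absorb the Jacobian into $H$. We may then work on a cell $1\le a(x)<y<b(x)$, where $H$ is a finite sum of terms $c(x)y^\alpha(\log y)^kU(x,y)$ with $c$ power-constructible and $U$ bounded. This settles the case $b<\infty$.

If $b=\infty$, then $U=V(\varphi(x),\psi(x)/y)$, where the argument is a bounded subanalytic map and $V$ is analytic near the closure of its image. Taylor expansion in the last argument gives
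\[H(x,y)=\sum_{\Re\alpha\ge-1,\;k}d_{\alpha k}(x)\,y^\alpha(\log y)^k+O\bigl(g(x)y^{-1-\delta}\bigr)\]
with a finite sum, $\delta>0$ and $g$ subanalytic. A non-zero sum of this form is not integrable at infinity. Indeed, its leading part is $y^\sigma(\log y)^kE(\log y)$, with $\sigma\ge-1$ and $E$ a non-zero trigonometric polynomial. So all $d_{\alpha k}$ vanish.
\end{proof}

\begin{lemma}\label{le:exp}
Let $\phi\colon X\to\C$ be subanalytic. If $|e^\phi|$ is bounded by a subanalytic function, then $e^\phi\in\Cexp(X)$.
\end{lemma}

\begin{proof}
Let $|e^\phi|\le g$. If $\Re\phi$ were not bounded above, there would be a subanalytic curve $\gamma$ with $\Re\phi(\gamma(t))\ge t$. Then $g(\gamma(t))\ge e^t$, which is impossible as $\R_{\mathrm{an}}$ is polynomially bounded. So we may assume $\Re\phi\le0$. Now use $e^{-s}=\pi^{-1}\int_\R(1+t^2)^{-1}e^{\ii st}\,dt$ for $s\ge0$.
\end{proof}

\begin{lemma}\label{le:unif}
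Let $X\subset\R^d$ be open and subanalytic, and let $h_1,\dots,h_k\colon X\to\R$ be subanalytic. There are an analytic manifold $M$ of dimension $d$, a relatively compact open semianalytic set $U\subset M$ and an analytic map $\sigma\colon M\to\T^d$ such that:
\begin{enumerate}
\item $\sigma$ maps $U$ diffeomorphically onto a dense open subset of $X$;
\item each $h_j\circ\sigma|_U$ extends to an analytic map $M\to\T$, which is a meromorphic function on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\T$ with the unit circle. The graph of $(h_1,\dots,h_k)$ becomes a bounded subanalytic set $\Gamma\subset\T^{d+k}\subset\R^{2(d+k)}$. By \cite[Thm.\,4.6]{DD}, it is defined by a quantifier-free formula in restricted analytic functions and restricted division. Introducing a variable for each subterm, we see that $\Gamma$ is the bijective projection of a bounded semianalytic set $S$, necessarily of dimension $d$.

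A semianalytic set is locally contained in an analytic set of the same dimension \cite[Sec.\,2]{BM}. So we can partition $S$ into finitely many semianalytic sets $S_i$, each relatively compact in an analytic set $V_i$ of dimension at most $d$. By resolution of singularities \cite{Hir}, there is a proper analytic map $M_i\to V_i$ from a manifold of dimension $d$ which is an isomorphism over the complement of an analytic set of dimension less than $d$.

Let $M$ be the disjoint union of the $M_i$. Let $U$ be the union of the interiors of the preimages of the $S_i$, with the exceptional loci and the critical locus of the map to $\T^d$ removed. Discard the components of $M$ which do not meet $U$. The others map into $\T^{d+k}$ by analytic continuation, and the lemma follows.
\end{proof}

\section{Smooth points}\label{sec:smooth}

In this section the pole is at $z=\infty$, and $w$ is a parameter in a polydisc $W$ centred at $0$. For $R>0$ and $0<\eta<\pi/2$, put
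\[V^\pm=\{z\in\C\mid |z|>R,\ |\arg(\pm z)|<\pi/2+\eta\}.\]

\begin{theorem}\label{th:smooth}
Let $h^\pm\colon V^\pm\times W\to\C^r$ be bounded and holomorphic, with $|h^+-h^-|\le Ce^{-\kappa|z|}$ on the overlap for some $\kappa>0$. Suppose that
\[h^+(z,w)=B(z,w)z^\Lambda v,\]
where $\Lambda$ is a constant matrix, $v$ is a constant vector, and $B\colon\{|z|>R\}\times W\to\GL_r(\C)$ is holomorphic with $|B|\le Ce^{C|z|}$. Then $h^+$ lies in $\CF(\{\Re z>R_1\}\times W_1)$ for some $R_1$ and some smaller polydisc $W_1$.
\end{theorem}

The first step is a version of Birkhoff's factorization.

\begin{lemma}\label{le:birkhoff}
Let $B$ be as above and fix $R_0>R$. After shrinking $W$, there are a Laurent polynomial matrix $\Pi(z)$ with $\det\Pi\not\equiv0$, and a bounded invertible matrix $B_1$, holomorphic in $(1/z,w)$ for $R_0<|z|\le\infty$, such that $B_1\Pi B$ extends holomorphically to $\C\times W$.
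\end{lemma}

\begin{proof}
Work in the Banach algebra of matrix Laurent series which converge absolutely on $|z|=R_0$. Let $\mathrm{pr}$ be the projection onto the strictly negative powers; it has norm $1$. Choose $\Pi$ close to $B(\cdot,0)^{-1}$. For small $w$ we then have $\Pi B=1+E_w$ with $\|E_w\|<1/2$. The equation
\[b+\mathrm{pr}(bE_w)=-\mathrm{pr}(E_w)\]
has a unique solution $b$. It is holomorphic in $w$, involves only negative powers, and satisfies $\|b\|<1$. Put $B_1=1+b$. On the circle, $B_1\Pi B$ has no negative powers, so it extends holomorphically to the inside.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Put $A=z^{-N}B_1\Pi$, with $N$ so large that $A=O(|z|^{-2})$, and put $u^\pm=Ah^\pm$. For large $R_1$ and small $W_1$, the matrix $A^{-1}$ is subanalytic on $\{|z|>R_1\}\times W_1$. So it suffices to treat $u^+$. We have $u^\pm=O(|z|^{-2})$ and $u^+-u^-=O(e^{-\kappa|z|})$. By Lemma \ref{le:birkhoff}, $u^+$ is a finite sum
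\begin{equation}\label{eq:nilsson}
u^+(z,w)=\sum_{\alpha,k}z^\alpha(\log z)^kE_{\alpha k}(z,w),
\end{equation}
where the $E_{\alpha k}$ are holomorphic on $\C\times W$ and $|E_{\alpha k}|\le Ce^{C|z|}$.

Let $\Gamma$ be the boundary of $\{|z|>R_1,\ |\arg z|<(\pi+\eta)/2\}$, oriented upwards, and set
\[\hat u(t,w)=\frac1{2\pi\ii}\int_\Gamma u^+(z,w)e^{tz}\,dz.\]
This is holomorphic for $|\arg t|<\eta/2$. By the theorems of Fubini and Cauchy,
\begin{equation}\label{eq:laplace}
u^+(z,w)=\int_0^\infty\hat u(t,w)e^{-tz}\,dt\qquad(\Re z>R_1),
\end{equation}
with absolute convergence. In view of Lemma \ref{le:exp} and Theorem \ref{th:stability}, it remains to show that $\hat u$ is power-constructible on $(0,\infty)\times W_1$. Only the two ends of the half-line require an argument.

We first consider small $t>0$. Rotate the two rays of $\Gamma$ onto the imaginary axis. The integral of $u^-e^{tz}$ over these two rays and the left half of the circle $|z|=R_1$ vanishes, as one sees by closing the contour to the left. Subtracting it gives
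\[2\pi\ii\,\hat u=\int_{\text{right half circle}}u^+e^{tz}\,dz-\int_{\text{left half circle}}u^-e^{tz}\,dz+\int_{\text{rays}}(u^+-u^-)e^{tz}\,dz,\]
with all paths oriented upwards. The right-hand side is holomorphic for $|t|<\kappa$. Hence $\hat u$ is subanalytic on $(0,T]\times W_1$ for every $T$.

Now let $t$ be large. By \eqref{eq:nilsson}, $u^+$ is holomorphic on the Riemann surface of the logarithm, so we may replace $\Gamma$ by $t^{-1}\Gamma$. This gives
\[\hat u(t,w)=\frac1{2\pi\ii}\sum_{\alpha,k}t^{-\alpha-1}\int_\Gamma s^\alpha(\log s-\log t)^kE_{\alpha k}(s/t,w)\,e^s\,ds.\]
On the rays of $\Gamma$ we have $\Re s=-|s|\sin(\eta/2)$. Therefore each integral
\[\int_\Gamma s^\alpha(\log s)^jE_{\alpha k}(s\tau,w)e^s\,ds\]
is holomorphic in $(\tau,w)$ for $|\tau|<\sin(\eta/2)/C$. So for large $t$, the function $\hat u$ is a finite sum of terms $t^{-\alpha-1}(\log t)^j$ times a function analytic in $(1/t,w)$ up to $1/t=0$. It is therefore power-constructible.
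\end{proof}

\section{Corners}\label{sec:corners}

The goal of this section is the following local form of Theorem \ref{th:functions}.

\begin{theorem}\label{th:corners}
Consider a system of good type $q$. Around every direction there is a sector $S$ with an adapted fundamental matrix $Y$ such that $Ye^{-Q}\in\CF(S)$.
\end{theorem}

We begin by splitting off the top level. Suppose that $q_1=0$ and $q\ne0$. Let $m$ be the largest of the exponents $m_{1j}$, put $m_i=0$ for $i>l$, and set
\[z=x^{-m},\qquad \gamma_j=(x^mq_j)(0).\]
Group the indices $j$ into \emph{blocks} according to the value $\gamma$ of $\gamma_j$. As $\gamma_1=0$ and some $\gamma_j\ne0$, there are at least two blocks.

For $\omega\in\R$, write $\gamma<_\omega\gamma'$ if $\Re(\gamma e^{\ii\omega})<\Re(\gamma'e^{\ii\omega})$. Call $\omega$ \emph{regular} if this is a total order on the blocks. For a direction $\theta$, let $\omega(\theta)=-\sum m_i\theta_i$ be the corresponding argument of $z$. Then
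\begin{equation}\label{eq:small}
\gamma_i<_{\omega(\theta)}\gamma_j\quad\Longrightarrow\quad|e^{q_i-q_j}|\le e^{-\kappa|z|}\text{ on a sector around }\theta,
\end{equation}
for some $\kappa>0$. The next lemma adapts the classical splitting of a Stokes structure over a half-plane to our setting.

\begin{lemma}\label{le:split}
Let $dY=\Omega Y$ have type $q$, and suppose that $\pi/2$ is regular. There is a block diagonal system $dY'=\Omega'Y'$, whose block $\gamma$ has type $(q_j)_{\gamma_j=\gamma}$, with the following property. For some $\varepsilon,\eta,\kappa>0$ there are holomorphic maps
\[H^\pm\colon\Sigma^\pm=\{x\in\Delta_\varepsilon\setminus D\mid|\arg(\pm z)|<\pi/2+\eta\}\longrightarrow\GL_r(\C)\]
such that:
\begin{enumerate}
\item $dH^\pm=\Omega H^\pm-H^\pm\Omega'$;
\item $H^\pm$ and their inverses are moderate;
\item $e^{\kappa|z|}(H^+-H^-)$ is moderate on $\Sigma^+\cap\Sigma^-$.
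\end{enumerate}
\end{lemma}

\begin{proof}
Call a constant matrix \emph{$\omega$-triangular} if its off-diagonal blocks vanish outside the positions $(\gamma,\gamma')$ with $\gamma<_\omega\gamma'$. Call it \emph{$\omega$-unipotent} if, in addition, its diagonal blocks are identity matrices.

Cover all directions by finitely many small sectors $S_a$ with adapted fundamental matrices $Y_a$, and write $Y_b=Y_ag_{ab}$. Then $e^Qg_{ab}e^{-Q}$ is moderate. The function $\omega\mapsto\Re((\gamma-\gamma')e^{\ii\omega})$ changes sign at each of its zeros. So \eqref{eq:small} shows that $g_{ab}$ is $\omega(\theta)$-triangular for every direction $\theta$ of $S_a\cap S_b$. Hence the block diagonal parts $g'_{ab}$ also form a cocycle. Applying Theorem \ref{th:KM}(2) to each block, we obtain $\Omega'$ and adapted matrices $Y'_a$ with $Y'_b=Y'_ag'_{ab}$.

Let $L$ be the local system of solutions of $\Omega$ on the torus of directions. At a direction $\theta$ of $S_a$, an $\omega(\theta)$-unipotent matrix $U$ defines a grading $L=\bigoplus L^\gamma$, where $L^\gamma$ is spanned by the columns of $Y_aU$ in the block $\gamma$. Call these gradings \emph{admissible} at $\theta$. This notion does not depend on $a$, and $U$ is determined by the grading.

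If $\omega(\theta)$ is regular, the admissible gradings are exactly the splittings of a single filtration $F_{\le\gamma}=\bigoplus_{\gamma'\le_\omega\gamma}L^{\gamma'}$. Otherwise, they are the common splittings of the two filtrations found on either side of $\theta$.

We claim that, over the directions with $|\omega(\theta)|\le\pi/2$ modulo $2\pi$, there is a unique flat grading of $L$ which is admissible everywhere. Thanks to the uniqueness, it suffices to prove this on a slab in the universal cover $\R^l$. There $L$ is constant. The filtration is locally constant where it is defined, so by convexity it depends only on the interval of regular values containing $\omega(\theta)$.

As $\omega$ runs from $-\pi/2$ to $\pi/2$, each pair of blocks changes its order exactly once. The orders at the two ends are thus opposite. So $L^\gamma$ has to be the intersection of the two spaces $F_{\le\gamma}$ at the ends, which proves uniqueness.

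For existence, suppose that a grading splits all filtrations before a non-regular value $\omega$. Let $F^-$ and $F^+$ be the filtrations just before and just after $\omega$. They have a common splitting. It is the image of our grading under an automorphism $g$ which is unipotent for the order before $\omega$. Factor $g=g_1g_2$, where $g_2$ is unipotent for both orders and $g_1$ involves only the pairs of blocks which change order at $\omega$. Then the image of our grading under $g_1$ splits $F^-$ and $F^+$. The pairs involved in $g_1$ have not changed order before, so $g_1$ preserves all earlier filtrations. The claim follows by induction.

Since $\pm\pi/2$ are regular, this grading remains admissible for $|\omega(\theta)|\le\pi/2+\eta$, if $\eta$ is small. Describe it locally by unipotent matrices $U_a^+$, and put
\[H^+=Y_aU^+_a(Y'_a)^{-1}.\]
We have $U_a^+=g_{ab}U_b^+(g'_{ab})^{-1}$, as both sides are unipotent and define the same grading. So $H^+$ does not depend on $a$. Define $H^-$ in the same way, using the opposite half-plane. Property (1) is clear. Properties (2) and (3) follow from
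\[H^\pm=(Y_ae^{-Q})\,(e^QU_a^\pm e^{-Q})\,(Y'_ae^{-Q})^{-1},\]
from \eqref{eq:small}, and from the compactness of the sets of directions involved.
\end{proof}

The following instance of Weil's integral formula \cite{Weil} moves us away from the corner. By telescoping, write
\[\zeta^m-x^m=\sum_{j\,:\,m_j>0}(\zeta_j-x_j)\,p_j(x,\zeta),\]
where $p_j$ is a polynomial of degree less than $m_j$ in $\zeta_j$. Fix $0<\rho<\varepsilon$, and let $T_j$ be the torus $\{(\zeta_i)_{i\ne j}\mid|\zeta_i|=\rho\}$.

\begin{lemma}\label{le:weil}
Let $\tau\ne0$, and let $h$ be holomorphic on $\{\zeta\in\Delta_\varepsilon\mid\zeta^m=\tau\}$. For $x\in\Delta_\rho$ with $x^m=\tau$,
\[h(x)=\sum_{j\,:\,m_j>0}\frac1{(2\pi\ii)^{n-1}}\int_{T_j}\ \sum_{\zeta_j\,:\,\zeta^m=\tau}\frac{\zeta_j\,p_j(x,\zeta)}{m_j\tau}\,h(\zeta)\prod_{i\ne j}\frac{d\zeta_i}{\zeta_i-x_i}.\]
\end{lemma}

\begin{proof}
The hypersurface is smooth and closed in the polydisc, so $h$ extends holomorphically to $\Delta_\varepsilon$ by Cartan's Theorem B. Write down Cauchy's formula on the torus $|\zeta_1|=\dots=|\zeta_n|=\rho$. There $|\zeta^m|>|\tau|$, and we may insert
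\[1=\sum_j\frac{(\zeta_j-x_j)\,p_j(x,\zeta)}{\zeta^m-\tau}.\]
As a function of $\zeta_j$, the $j$-th term has poles only at the $m_j$ simple roots of $\zeta^m=\tau$. These lie inside the circle, and $\partial\zeta^m/\partial\zeta_j=m_j\tau/\zeta_j$ there. The residue theorem gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:corners}]
We use induction on $r$. Replacing $\Omega$ by $\Omega-dq_1$, we may assume that $q_1=0$.

If $q=0$, take commuting logarithms of the monodromies and write a fundamental matrix as $B(x)x_1^{\Lambda_1}\cdots x_l^{\Lambda_l}$. Then $B$ is single-valued and moderate, hence meromorphic. So the fundamental matrix is power-constructible on small sectors. This covers the case $r=1$.

Now let $q\ne0$, and fix a direction $\theta$. After rotating a coordinate $x_i$ with $m_i>0$, we may assume that $\pi/2$ is regular and that $|\omega(\theta)|<\pi/2$. Apply Lemma \ref{le:split}. By the induction hypothesis for the blocks, $\Omega'$ has an adapted fundamental matrix $Y'$ around $\theta$ with $Y'e^{-Q}\in\CF$. Then $Y=H^+Y'$ is an adapted fundamental matrix of $\Omega$. So it is enough to show that $H^+\in\CF(S)$ for a small sector $S$ around $\theta$.

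For large $N$, the maps $h^\pm=(x_1\cdots x_l)^NH^\pm$ are bounded, and their difference is $O(e^{-\kappa|z|})$. By Riemann's extension theorem they extend across the hyperplanes $x_i=0$ with $m_i=0$. Thus Lemma \ref{le:weil} applies to $h^+$ with $\tau=1/z$.

Fix $j$ with $m_j>0$. For $w=(\zeta_i)_{i\ne j}$ near $T_j$ and large $z\in V^\pm$, let $\xi_1,\dots,\xi_{m_j}$ be the roots $\zeta_j$ of $\zeta^{-m}=z$, and let $\zeta^{(b)}$ be the point with coordinates $w$ and $\xi_b$. Put
\[\mathbf h^\pm(z,w)=\Bigl(\sum_b\xi_b^{\,a}\,h^\pm(\zeta^{(b)})\Bigr)_{1\le a\le m_j}.\]
Lemma \ref{le:weil} expresses $h^+(x)$ as a sum of integrals over the tori $T_j$ of the entries of $\mathbf h^+(x^{-m},w)$, multiplied by rational functions. On a small sector around $\theta$, the real part of $z$ is as large as we like. By Theorem \ref{th:stability} and the compactness of $T_j$, it therefore suffices to check that Theorem \ref{th:smooth} applies to $\mathbf h^\pm$ on a small polydisc $W$ around any point of $T_j$.

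The maps $\mathbf h^\pm$ are holomorphic and bounded, and their difference is exponentially small. Regarded as a vector, $h^+$ satisfies a system of rank $r^2$. Its solutions are $(x_1\cdots x_l)^NY_aM(Y'_a)^{-1}$ with $M$ constant, so they are moderate up to a factor $e^{C|z|}$. Pull this system back along $(z,w)\mapsto\zeta^{(b)}$, on the universal cover of $\{|z|>R\}\times W$, and let $\mathsf Y_b$ be a fundamental matrix of the pull-back. The block matrix
\[\mathsf Z=(\xi_b^{\,a}\,\mathsf Y_b)_{1\le a,b\le m_j}\]
is invertible, by Vandermonde's determinant. We have $\mathbf h^+=\mathsf Zv$ for a constant vector $v$.

Continuation around $z=\infty$ permutes the roots, and so it multiplies $\mathsf Z$ on the right by a constant matrix. Hence $\mathsf Z=B(z,w)z^\Lambda$ with $B$ single-valued and invertible. The coordinates of $w$ stay away from $0$, so moderate functions grow at most polynomially in $z$. It follows that $|B|\le Ce^{C|z|}$, and all hypotheses of Theorem \ref{th:smooth} hold.
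\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:functions}]
Functions in $\CF$ have subanalytic bounds by Lemma \ref{le:bound}. We prove the other assertions by induction on $n$, the case $n=0$ being trivial. They may be checked piecewise and after pulling back along subanalytic surjections.

A subanalytic subset of $X$ of dimension less than $n$ is a finite union of analytic cells. Each of them is parametrized by an open cell of smaller dimension, on which the pull-back of $F$ satisfies a system of the same kind. So we may ignore such subsets.

Apply Lemma \ref{le:unif} to the real and imaginary parts of the entries of the $A_i$. By the compactness of $\overline U$, we reduce to the following situation. The $A_i$ are meromorphic near $0\in\R^n$, and $X$ is an open subanalytic set which avoids their poles. Moreover, $X$ has $0$ in its closure and meets every small ball around $0$ in a connected set, and we only need to treat $F$ near $0$. Solving the equation along segments shows that $F$ is analytic on $X$.

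The entries of $F$ span a finite-dimensional $K$-vector space of germs at $0$ of meromorphic functions on $X$. This space is stable under differentiation. Choose a basis $G$ for it among the entries of $F$. Then $F=BG$ and $dG=\Omega G$, for matrices $B$ and $\Omega$ with meromorphic coefficients. From $(d\Omega-\Omega\wedge\Omega)G=0$ and the linear independence of the entries of $G$, we get $d\Omega=\Omega\wedge\Omega$. It suffices to prove the assertions for $G$.

Apply Theorem \ref{th:KM}(1) to $\Omega$, and then Theorem \ref{th:corners}. By properness, a neighbourhood of $0$ in $\C^n$, with $Z$ removed, is covered by the images of finitely many sectors in ramified charts. On each of these sectors, the pulled-back system has a fundamental matrix $Pe^Q$ with $P\in\CF$ and $P^{-1}$ moderate. The set $Z\cap\R^n$ has dimension less than $n$. The preimage of $X$ in each sector is a finite union of analytic cells. On such a cell, the pull-back of $G$ equals
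\[Pe^Qc=\sum_jc_j\,e^{\Re q_j}\,\bigl(e^{\ii\Im q_j}P_j\bigr),\]
where $c$ is a constant vector and the $P_j$ are the columns of $P$. This proves the first assertion.

If $|G|$ has a subanalytic bound, then so does $e^Qc=P^{-1}G$. By Lemma \ref{le:exp}, $e^{q_j}$ lies in $\Cexp$ on the cell whenever $c_j\ne0$. Hence $G\in\CF$.
\end{proof}

\section{Applications of the main theorem}\label{sec:applications}

Let $\Psi_0(x)=\prod_i\exp(-1/(1-x_i^2))$ on $(-1,1)^n$, extended by zero. By Lemma \ref{le:exp}, $\Psi_0$ and all its derivatives lie in $\Cexp$. Convolving rescalings of $\Psi_0$ with characteristic functions of cubes gives cut-off functions with the same property. We write $\Psi_\lambda=\lambda^n\Psi(\lambda\,\cdot)$.

\subsection{Temperedness}

We first prove that (i) and (ii) in Theorem \ref{th:distributions} are equivalent, for $\cG=\Cexp$ and for $\cG=\CF$. This gives Corollary \ref{cor:tempered}, and it does not depend on Theorem \ref{th:functions}. The argument uses a local reproducing formula in the style of Calder\'on and Rychkov \cite{Ryc}.

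\begin{proof}[Proof that (i) and (ii) are equivalent]
If (ii) holds, take $\Psi=\Psi_0$, integrate by parts and apply Theorem \ref{th:stability}.

Conversely, assume (i), with $\int\Psi=1$. The smooth function $W(x,\lambda)=(u*\Psi_\lambda)(x)$ lies in $\cG$. So does the following integral, as a function of $T$. Lemma \ref{le:bound} and the polynomial boundedness of $\R_{\mathrm{an}}$ then give a fixed $N_0$ such that
\begin{equation}\label{eq:energy}
\int_1^T\int_{|x|\le T}|W(x,\lambda)|^2\,dx\,d\lambda\le CT^{N_0}\qquad(T\ge1).
\end{equation}
Fix an integer $M\ge N_0+n$. Choose $c_0,\dots,c_M$ with $\sum_jc_j=1$ and $\sum_jc_j2^{-jk}=0$ for $1\le k\le M$. Put
\[\Phi=\sum_jc_j\Psi_{2^j},\qquad J=\Phi*\Phi*\Phi,\qquad\nu=\Phi_2-\Phi,\qquad\Theta=\Phi_2*\Phi_2+\Phi_2*\Phi+\Phi*\Phi.\]
All moments of $\nu$ of order at most $M$ vanish, and $J_2-J=\Theta*\nu$. Since $J_\lambda\to\delta$ as $\lambda\to\infty$, telescoping gives
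\begin{equation}\label{eq:calderon}
(\log2)\,u=\int_1^2u*J_\lambda\,\frac{d\lambda}\lambda+\int_1^\infty u*\Theta_\lambda*\nu_\lambda\,\frac{d\lambda}\lambda.
\end{equation}
The first term lies in $\cG$ and is continuous. It has polynomial growth by \eqref{eq:energy} and the Cauchy--Schwarz inequality.

The function $V(x,\lambda)=(u*\Theta_\lambda)(x)$ is a linear combination of convolutions $W(\cdot,2^j\lambda)*\Psi_{2^k\lambda}$. So it lies in $\cG$, and Cauchy--Schwarz gives
\[\int_1^L\sup_{|x|\le R}|V(x,\lambda)|^2\,d\lambda\le C(R+L)^{N_0+n}\qquad(R,L\ge1).\]
By Taylor's formula, the second term of \eqref{eq:calderon} equals $\sum_{|\alpha|=M+1}\partial^\alpha f_\alpha$, where
\[f_\alpha(x)=\frac{M+1}{\alpha!}\int_1^\infty\!\!\int_{\R^n}\!\int_0^1\lambda^{-M-2}(1-s)^M(-y)^\alpha\,\nu(y)\,V\Bigl(x-\frac{sy}\lambda,\lambda\Bigr)\,ds\,dy\,d\lambda.\]
Summing over dyadic ranges of $\lambda$, we see that this integral converges absolutely and locally uniformly, and that it has polynomial growth in $x$. So $f_\alpha$ is continuous and lies in $\cG$.

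Finally, the operators $f\mapsto\int_0^{x_i}f\,dx_i$ preserve continuity, polynomial growth and membership in $\cG$. Hence $u=\partial^\beta f$ as in (ii), with $\beta=(M+1,\dots,M+1)$.
\end{proof}

\subsection{The local structure of holonomic distributions}

Call a germ of a distribution \emph{strict} if it is a finite sum $\sum\partial^\alpha f_\alpha$ with bounded $f_\alpha\in\CF$. The strict germs form a $\cD$-module.

\begin{proposition}\label{prop:strict}
Every germ of a holonomic distribution is strict.
\end{proposition}

We need the continuation method of Bernstein and Kashiwara, in the following form.

\begin{lemma}\label{le:continuation}
Let $w$ be a germ of a distribution, and let $g\ge0$ be a non-zero analytic germ such that $\cM=(\cD w)[1/g]$ is holonomic. Then $g^sw$, which is defined for large $\Re s$, continues meromorphically to $s\in\C$. Each Laurent coefficient at a point $s_0$ is holonomic. For every large $N\in\N$, it lies in the $\cD$-module generated by the distributions $g^{s_0+N}(\log g)^kw$, $k\in\N$.
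\end{lemma}

\begin{proof}
The $\cD[s]$-module $\cN=\cM[s]g^s$ is generated by the elements $g^{s-k}w$. Each element of $\cN$ defines, for large $\Re s$, a holomorphic family of germs of distributions, and this assignment is $\cD[s]$-linear. Iterating (H3) gives the continuation, and also the last assertion.

Since $b(s_0-k)\ne0$ for large $k$, the order of the pole at $s_0$ is bounded by some $p$ on all of $\cN$. So the coefficient of $(s-s_0)^j$ defines a $\cD$-linear map on $\cN/(s-s_0)^{j+p+1}\cN$. This quotient is an iterated extension of copies of $\cM g^{s_0}$, so it is holonomic by (H1) and (H2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strict}]
Let $u$ be a holonomic germ at $0$. The analytic functions which annihilate $u$ define a complex analytic germ, and we use induction on its dimension $d$. If this germ is empty, then $u=0$.

After a generic real linear change of coordinates, write $x=(y,v)\in\R^d\times\R^{n-d}$. By Noether normalization, $u$ is killed by Weierstrass polynomials $p_i(y,v_i)$, for $1\le i\le n-d$. Multiplying by the conjugates, we may take their coefficients real. Let $e\ge1$ bound their degrees.

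By (H4), the distributions $\int Pu\,dv$ with $P\in\cD$ form a holonomic module in $y$. By (H1), there is thus a vector $F$ of distributions in $y$ which includes all moments $\int v^\beta u\,dv$ with $\max_i\beta_i<e^2$, and which satisfies
\[g\,\partial_iF=A_iF\qquad(1\le i\le d).\]
Here the $A_i$ are analytic, and $g(y)\ge0$ is a non-zero analytic germ. We may assume that $g$ is divisible by the discriminants of the square-free parts of the $p_i$.

On $\{g\ne0\}$, the vector $F$ is analytic. If $c$ is a small constant, Gr\"onwall's inequality gives $|F(y')-F(y)|\le|F(y)|/2$ whenever $|y'-y|\le c\,g(y)$. Test $F$ against a non-negative bump function of integral one on this ball. Since $F$ has finite order, we obtain $|F(y)|\le Cg(y)^{-N}$. By Theorem \ref{th:functions}, $F$ lies in $\CF$ on the part of a small ball where $g\ne0$.

Over each component of this set, the real common zeros of the $p_i$ form disjoint graphs of analytic subanalytic maps $v=\xi_k(y)$. There we have
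\[u=\sum_k\ \sum_{\max_i\beta_i<e}a_{k\beta}(y)\,\partial_v^\beta\delta(v-\xi_k(y)).\]
By Hermite interpolation, each $a_{k\beta}$ is a linear combination of the moments above, with subanalytic coefficients of size $O(g^{-N})$. So $a_{k\beta}$ lies in $\CF$ and is $O(g^{-N})$. Put $\partial=\prod_i\partial_{v_i}^e$. Replacing the derivatives of $\delta$ by truncated powers, we get $u=\partial\tilde u$ on $\{g\ne0\}$, with $\tilde u\in\CF$ and $\tilde u=O(g^{-N})$.

For large $\Re s$, it follows that
\[g^s(\log g)^ku=\partial\bigl(g^s(\log g)^k\tilde u\bigr)\]
on a full neighbourhood of $0$. Indeed, the two sides agree after multiplication by $\chi(g/\varepsilon)$, where $\chi$ is smooth and equals $0$ near $0$ and $1$ near infinity, and we may let $\varepsilon\to0$. So these distributions are strict.

By Lemma \ref{le:continuation}, the constant term $u_0$ of $g^su$ at $s=0$ is strict and holonomic. The difference $u-u_0$ is holonomic and is killed by the $p_i$. It is supported on $\{g=0\}$, so it is also killed by a power of $g$. The induction hypothesis therefore applies to $u-u_0$.
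\end{proof}

\subsection{The characterization of $\CF$-class distributions}

\begin{proof}[Proof that (iii) implies (i)]
By Proposition \ref{prop:strict}, the support of $v$ is covered by finitely many relatively compact charts in which $v=\sum\partial^\alpha f_\alpha$ with bounded $f_\alpha\in\CF$. From the cut-off functions above we get a subordinate partition of unity $(\chi_k)$, all of whose derivatives lie in $\Cexp$. Then $u(\Psi_0(\lambda(x-\cdot)))$ is a finite sum of integrals
\[\pm\int f_\alpha(y)\,\partial_y^\alpha\bigl[\chi_k(y)\,\Psi_0(\lambda(x-\pi(y)))\bigr]\,dy,\]
where the bracket is $0$ if $\pi(y)\notin\R^n$. These lie in $\CF$ by Theorem \ref{th:stability}.
\end{proof}

The use of a weight in the next proof follows \cite{ACRS}.

\begin{proof}[Proof that (ii) implies (iii)]
Property (iii) is stable under differentiation. Indeed, by (H4) we may push $v$ forward to the graph of $\pi$ in $\T^n\times M$, and the vector fields $\partial/\partial x_i$ extend analytically to $\T^n$. So we only need to treat a continuous function $f(x)=\int H(x,t)e^{\ii t}\,dt$.

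By Lemma \ref{le:bound}, there is a subanalytic $g\colon\R^n\to(0,1]$ such that $gH\in L^1(\R^{n+1})$. Apply Lemma \ref{le:unif} on $\R^{n+1}$ to $\sqrt g$ and to the subanalytic functions from which $H$ is built. Let $\pi$ consist of the first $n$ components of $\sigma$. After shrinking $M$ around $\overline U$, the function $g\circ\pi|_U$ extends to an analytic function $\tilde g\ge0$. Let $w$ be the finite measure on $U$ which corresponds to $gHe^{\ii t}\,dx\,dt$. We view it as a compactly supported distribution on $M$.

We claim that $w$ is holonomic. Near a given point, choose a non-zero analytic $G\ge0$ which vanishes on $\partial U$ and is divisible by the numerators and denominators of all non-zero meromorphic functions involved, including the Jacobian of $\sigma$. On $\{G\ne0\}$, the density of $w$ is a finite sum of terms
\[\chi\,h_0\prod_j|h_j|^{\alpha_j}\prod_k\log|h'_k|\ e^{\ii t},\]
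with $\chi$ locally constant and $h_j,h'_k,t$ meromorphic. Each term is an entry of a solution of an integrable system with poles on $\{G=0\}$. Germs supported on $\{G=0\}$ are killed by powers of $G$. So $(\cD w)[1/G]$ is a subquotient of a meromorphic connection, and it is holonomic. As the density of $w$ is integrable, $G^sw$ is holomorphic for $\Re s>0$ and tends to $w$ as $s\to0^+$. Thus $w$ is a Laurent coefficient of $G^sw$, and Lemma \ref{le:continuation} proves the claim.

Now apply Lemma \ref{le:continuation} to $\tilde g^sw$. The local continuations glue, and we let $v$ be the constant term at $s=-1$. It is holonomic and has compact support. For $\Re s>0$ we have
\[\pi_*(\tilde g^sw)|_{\R^n}=g^{s+1}f.\]
The right-hand side is holomorphic for $\Re s>-1$ and tends to $f$ as $s\to-1^+$. Hence $(\pi_*v)|_{\R^n}=f$. This completes the proof of Theorem \ref{th:distributions}.
\end{proof}

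\begin{proof}[Proof of Corollary \ref{cor:bernstein}]
A tempered distribution $u$ extends to a distribution $w$ on $\T^n$. The function $g=\prod_i(1+x_i^2)^{-1}$ is analytic on $\T^n$ and vanishes exactly at infinity. The direct image on $(\mathbb P^1)^n$ of the algebraic holonomic module generated by $u$ is holonomic \cite{Ber}. At each point, $(\cD w)[1/g]$ is a quotient of its analytification. By Lemma \ref{le:continuation}, the constant term of $g^sw$ at $s=0$ is a holonomic extension of $u$ to $\T^n$. So $u$ satisfies (iii), and hence (ii).
\end{proof}

\subsection{Further consequences}

\begin{corollary}
The distributions of $\Cexp$-class on $\R^n$ are stable under the Fourier transform. So are the distributions described in Theorem \ref{th:distributions}(iii).
\end{corollary}

\begin{proof}
By (ii), such a distribution is $\partial^\beta((1+|x|^2)^Nf)$ with $f$ integrable and in $\cG$. Its Fourier transform is obtained from the continuous function $\hat f\in\cG$ by a differential operator with polynomial coefficients. It satisfies (i) with $\Psi=\Psi_0$.
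\end{proof}

Theorems \ref{th:functions} and \ref{th:stability} also show the following. Take any polynomial in subanalytically bounded solutions of Pfaffian systems and their conjugates, and multiply it by $e^{\ii\phi}$ with $\phi$ real and subanalytic. If the result is integrable over the members of a subanalytic family of sets, then the integral is a $\CF$-function of the parameters. The asymptotic expansions of \cite{CCS} therefore apply to it. This cannot be obtained by looking for a differential equation for the integral, since there may be none, as the next section shows.

Finally, relative characters of real reductive groups with respect to spherical subgroups are tempered and algebraically holonomic \cite{AGM}. Corollary \ref{cor:bernstein} applies to them after a closed embedding of the group into an affine space.

\section{Counterexamples}\label{sec:counter}

We show that the push-forward in Theorem \ref{th:distributions}(iii) is necessary, even locally.

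\begin{theorem}
The following $\Cexp$-functions define $\Cexp$-class distributions which are not holonomic at the origin.
\begin{enumerate}
\item The continuous function on $\R$ which vanishes for $x\le0$ and is given for $x>0$ by
\[f(x)=\int_0^1\varphi(s)e^{-s/x}\,ds,\qquad\varphi(s)=\sum_{k\ge0}(s/2)^{2^k}.\]
\item The characteristic function of the subanalytic set
\[\{x\in\R^3\mid0<x_1<x_2<1,\ 0<x_3<x_2e^{x_1/x_2}\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\varphi$ is analytic near $[0,1]$, so $f\in\Cexp(\R)$ by Lemma \ref{le:exp} and Theorem \ref{th:stability}. Both functions are bounded, so their wavelet transforms lie in $\Cexp$.

(1) Suppose that $f$ is holonomic at $0$, and put $z=1/x$. Then $f$ is killed, for large $z$, by an operator $\sum_ja_j(z)(-\partial_z)^j$ whose coefficients are holomorphic at $\infty$ and do not all vanish there. Write
\[a_j(z)=a_j(\infty)+\int_0^\infty b_j(s)e^{-sz}\,ds,\]
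with $b_j$ entire of exponential type, and put $p(s)=\sum_ja_j(\infty)s^j$. This polynomial is not zero. By the uniqueness of Laplace transforms,
\[p(s)\varphi(s)+\sum_j\int_0^sb_j(s-\sigma)\,\sigma^j\varphi(\sigma)\,d\sigma=0\]
for $0<s<1$, and hence for all complex $s$ with $|s|<2$. By Gr\"onwall's inequality, $\varphi$ is bounded on every radius of this disc whose closure contains no non-zero root of $p$. But $\varphi$ is unbounded on each of the infinitely many radii whose angle is a dyadic rational multiple of $2\pi$. This is a contradiction.

(2) This is Osgood's example. Near any point, a holonomic distribution is analytic outside the zero set of a non-zero convergent power series $\Phi$. In our case, $\Phi$ would vanish at $(st,t,te^s)$ for $0<s<1$ and small $t>0$. Each homogeneous part would then satisfy $\Phi_k(s,1,e^s)=0$. As $e^s$ is transcendental over $\C(s)$, this forces $\Phi=0$.
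\end{proof}

\end{document}
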